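\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\sE}{\mathscr E}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}

\title{The scaling limits of the random conductance model with independent weights and unbounded-range jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
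We study the random conductance model on $\Z^d$ with independent weights of unbounded range. Apart from almost sure summability, the law of a long bond may depend arbitrarily on its direction and length. Suppose that the nearest-neighbor weights are bounded below, and that $d\ge3$, or $d=2$ and the weights are bounded. We show that the random walk is either diffusive or has exactly the same scaling limits, along every sequence of scales, as a homogeneous walk. The jump rates $J$ of that walk are obtained by putting each bond in series with the rest of the network.

We also show that the homogenized operator is the fractional Laplacian if and only if the rescaled rates $J$ converge to its kernel. This criterion holds for every transient network, without ellipticity or moment conditions.
\end{abstract}

\section{Introduction}

Flegel and Heida \cite{FH}, continuing their work with Slowik \cite{FHS}, asked which assumptions on random conductances $\omega_{x,y}=\omega_{y,x}\ge0$ make the operator
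\begin{equation}\label{eq:Leps}
\cL_\eps u(x):=T_\eps\sum_{y\in\eps\Z^d}\omega_{\frac x\eps,\frac y\eps}\,\bigl(u(y)-u(x)\bigr)
\end{equation}
stay nonlocal as $\eps\to0$. The two papers give one sufficient condition on each side, both for ergodic weights with a lower moment bound. If $\E\sum_z\omega_{0,z}|z|^2<\infty$ and $T_\eps=\eps^{-2}$, the limit is a second order operator \cite{FHS}. If $\omega_{x,y}=c_{x,y}|x-y|^{-d-2s}$, with $c$ integrable and ergodic on $\Z^d\times\Z^d$, and $T_\eps=\eps^{-2s}$, the limit is a fractional Laplacian \cite{FH}.

We answer the question for independent conductances by determining all scaling limits. The mean of $\omega$ turns out to be the wrong quantity to look at. A current that uses a long bond must be collected at one end and spread out at the other. The bond therefore acts in series with the surrounding network. We prove that this series law is asymptotically exact, however irregular the model is.

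Write $\omega_z:=\omega_{0,z}$ and $m(z):=\E(\omega_z\wedge1)$ for $z\ne0$.

\begin{assumption}\label{a:1}
The conductances $\omega_{x,y}\in[0,\infty)$ of distinct unordered pairs are independent, and the law of $\omega_{x,y}$ depends only on $x-y$. Moreover, $\sum_zm(z)<\infty$, and $\{z:m(z)>0\}$ generates $\Z^d$.
\end{assumption}

The summability of $m$ is equivalent to $\sum_z\omega_z<\infty$ almost surely, so it only says that \eqref{eq:Leps} is defined. Let $R\in(0,\infty]$ be the effective resistance from $0$ to infinity. We call the network \emph{transient} if $\P(R<\infty)>0$. In this case we set
\begin{equation}\label{eq:Jtr}
J(z):=\E\,\frac1{\omega_z^{-1}+R'+R''}\,,
\end{equation}
where $R',R''$ are copies of $R$, independent of each other and of $\omega_z$, and $1/\infty=0$. Assumption \ref{a:1} and transience suffice for our criterion for the fractional Laplacian. For the description of all limits we use the following condition.

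\begin{assumption}\label{a:2}
Almost surely $\omega_z\ge1$ for $|z|=1$. Furthermore, either $d\ge3$, or $d=2$ and all conductances are bounded by a constant $\Lambda$.
\end{assumption}

If $d=2$, the network may be recurrent. We then let $\rho(z)$ be the expected effective resistance between $0$ and $z$, and set
\begin{equation}\label{eq:Jrec}
J(z):=\E\,\frac1{\omega_z^{-1}+\rho(z)}\,.
\end{equation}

For independent nearest-neighbor weights, the invariance principle is known without moment conditions \cite{ABDH}. For long-range weights, the earlier results we know of assume a finite second moment or a power law. The first group includes \cite{KV,DFGW,FHS,BCKW}. For weights $c_{x,y}|x-y|^{-d-\alpha}$ with $\alpha<2$, Chen, Kumagai and Wang \cite{CKW} proved a quenched stable limit under moment conditions, and rates are given in \cite{CCKW}. The exponent $\alpha=2$ with uniformly elliptic $c$ was treated by Bou-Rabee and Dario \cite{BD} and by Chen, Gu and Wang \cite{CGW}. In these power-law models the long bonds are weak, and the limit is given by the mean.

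The closest earlier work is that of Crawford and Sly \cite{CS} and of Berger and Tokushige \cite{BT}. They proved stable limits for long-range percolation with connection probabilities $\sim C|z|^{-d-\alpha}$, for $\alpha<1$ and for $1\le\alpha<2$, $d\ge2$, respectively. Their coupling follows the repeated crossings of a long bond, which is the probabilistic form of the series law. In physics, formulas such as \eqref{eq:Jrec} arise from the effective medium approximation \cite{Kir}, which Thiel and Sokolov \cite{TS} applied to long-range jumps. We impose no form on the kernel, our conditions are also necessary, and we cover Gaussian, stable and all other subsequential limits at once.

The proof applies the resolvent to plane waves, as in \cite{CN}, and uses the exact formula for the deletion of one bond. The recurrent case is the delicate one. There we need resistances to fluctuate by at most the square root of their mean, although we do not know how fast this mean grows (Lemma \ref{lem:conc}). For nearest-neighbor networks, resampling bounds of this type appear in \cite{BR,GO}. We combine them with the bounded mean oscillation of planar Green functions, known for local operators \cite{CL,GO}.

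\begin{rem}
Unlike \cite{FH}, we treat only the linear operator and independent weights. We prove convergence of finite-dimensional distributions, since Skorokhod convergence fails in general \cite{CS}. Our almost sure statement requires $d\ge3$ and Assumption \ref{a:2}; the other statements hold in probability. They therefore do not contain the almost sure results of \cite{CKW,CS,BT} for degenerate weights.
\end{rem}

Section \ref{s:main} states the results. Section \ref{s:prelim} collects estimates on currents and resistances, and Section \ref{s:proofs} proves the theorems. Two standard arguments are given in the appendix.

\section{Main results}\label{s:main}

Let $X$ be the walk started at $0$ with generator $\cL u(x)=\sum_y\omega_{x,y}(u(y)-u(x))$. It does not explode, see Section \ref{s:currents}. Its quenched expectation is $E^\omega$, and its annealed law is obtained by averaging over $\omega$. Let $Y$ be the homogeneous walk that jumps by $z$ at rate $J(z)$. Its characteristic function at time $t$ is $e^{-t\psi}$, where
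\[
\psi(\xi):=\sum_zJ(z)\,(1-\cos\xi\cdot z)\,.
\]

\subsection{Equivalence with a homogeneous walk}

\begin{thm}\label{t:char}
Let Assumptions \ref{a:1} and \ref{a:2} hold. If $t_n\to\infty$ and $|\xi_n|^2=o\bigl(t_n^{-1}+\psi(\xi_n)\bigr)$, then
\[
E^\omega e^{i\xi_n\cdot X_{t_n}}-e^{-t_n\psi(\xi_n)}\to0\qquad\text{in }L^2(\P)\,.
\]
\end{thm}

This reduces the limit theory of $X$ to the classical theory of sums of independent variables.

\begin{thm}\label{t:class}
Let Assumptions \ref{a:1} and \ref{a:2} hold.
\begin{enumerate}
\item If $\sum_zJ(z)|z|^2<\infty$, then the quenched finite-dimensional distributions of $X_{t\,\cdot}/\sqrt t$ converge in probability to those of a Brownian motion with a deterministic, positive definite covariance.
\item If $\sum_zJ(z)|z|^2=\infty$, then for all sequences $t_n,L_n\to\infty$ the following are equivalent:
\begin{enumerate}
\item the annealed law of $X_{t_n}/L_n$ converges weakly;
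\item $Y_{t_n}/L_n$ converges in law;
\item the quenched finite-dimensional distributions of $X_{t_n\cdot}/L_n$ converge in probability to those of a symmetric L\'evy process.
\end{enumerate}
In this case the L\'evy process is the limit of $Y_{t_n\cdot}/L_n$.
\end{enumerate}
\end{thm}

\begin{thm}\label{t:as}
Let Assumptions \ref{a:1} and \ref{a:2} hold with $d\ge3$. Suppose that $L(t)\to\infty$ and that the annealed law of $X_t/L(t)$ converges, as $t\to\infty$, to a law other than $\delta_0$. Then for almost every $\omega$ the quenched finite-dimensional distributions of $X_{t\,\cdot}/L(t)$ converge to those of the corresponding L\'evy process.
\end{thm}

\subsection{Homogenization to the fractional Laplacian}

Under Assumption \ref{a:1}, the bonds of positive conductance form at most one infinite cluster $\cC$ \cite{AKN,GKN}. Put $\theta:=\P(0\in\cC)$. Let $s\in(0,1)$ and let $T_\eps$ be regularly varying with index $-2s$ as $\eps\to0$, for instance $T_\eps=\eps^{-2s}$. Let $\nu_s$ be the multiple of $|x|^{-d-2s}\,dx$ with $\int(1-\cos\zeta\cdot x)\,d\nu_s=|\zeta|^{2s}$.

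Write $\cR_\eps f(x)$ for the average of $f$ over $x+[-\frac\eps2,\frac\eps2)^d$. We say that $\cL_\eps$ \emph{homogenizes to} $-(-\Delta)^s$ if, for every $f\in L^2(\R^d)$,
\[
\E\;\eps^d\sum_{x\in\eps\cC}\Bigl|(1-\cL_\eps)^{-1}\cR_\eps f(x)-\cR_\eps\bigl(1+(-\Delta)^s\bigr)^{-1}f(x)\Bigr|^2\to0\,.
\]

\begin{thm}\label{t:frac}
Let Assumption \ref{a:1} hold.
\begin{enumerate}
\item Let $d\ge1$ and let the network be transient. Then $\cL_\eps$ homogenizes to $-(-\Delta)^s$ if and only if
\begin{equation}\label{eq:crit}
\frac{T_\eps}\theta\sum_zJ(z)\,\delta_{\eps z}\to\nu_s\qquad\text{weakly on $\{|x|>r\}$ for every $r>0$.}
\end{equation}
\item Let $d\ge2$ and $\omega_z\ge1$ for $|z|=1$. If $\cL_\eps$ homogenizes to $-(-\Delta)^s$, then the network is transient.
\end{enumerate}
\end{thm}

\subsection{Application to the locality of the limit}

In the transient case $J$ is comparable to $m$, see \eqref{eq:Jm}. Locality can then be read off from the laws of the single bonds.

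\begin{cor}
Let Assumptions \ref{a:1} and \ref{a:2} hold with $d\ge3$. Suppose that the law of $\omega_z$ is invariant under permutations and sign changes of the coordinates of $z$. Then there exists $L(t)\to\infty$ such that the quenched law of $X_t/L(t)$ converges almost surely to the standard Gaussian law if and only if
\begin{equation}\label{eq:feller}
\lim_{L\to\infty}\frac{L^2\sum_{|z|>L}\E(\omega_z\wedge1)}{\sum_{|z|\le L}|z|^2\,\E(\omega_z\wedge1)}=0\,.
\end{equation}
\end{cor}

\begin{proof}
By \eqref{eq:Jm} we may replace $m$ by $J$ in \eqref{eq:feller}. The truncated covariance matrices of $J$ are scalar, so \eqref{eq:feller} is the classical criterion for $Y$ to be attracted to the Gaussian law \cite[XVII.5]{Fel}. It holds in particular if $\sum J(z)|z|^2<\infty$. Now apply Theorems \ref{t:class} and \ref{t:as}.
\end{proof}

We give three examples, with $d\ge3$ and $\omega_z=1$ for $|z|=1$.

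If $\omega_{x,y}=c_{x,y}|x-y|^{-d-2s}$ on the long bonds, with $c$ identically distributed and integrable, dominated convergence gives $|z|^{d+2s}J(z)\to\E(c)$. This is the constant found in \cite{FH}.

For long-range percolation, $\omega_z\in\{0,1\}$ and $\P(\omega_z=1)=p(z)$, where $p$ is any symmetric summable function. Here $J=\E[(1+R'+R'')^{-1}]\,p$. Hence $X$ has a stable limit of index less than two exactly when the step distribution proportional to $p$ is attracted to such a law.

Finally, let $a>0$, and let $\omega_z=|z|^a$ with probability $|z|^{-d-2s-a}$ and $\omega_z=0$ otherwise. Then $\E\omega_z=|z|^{-d-2s}$ for every $a$, but the limit has order $\min\{2,2s+a\}$.

\section{Preliminaries}\label{s:prelim}

Assumption \ref{a:1} is in force throughout. For a bond $b=(x,y)$ we write $\nabla_bv=v(x)-v(y)$ and $\delta_b=\delta_x-\delta_y$. Sums over $b$ count each bond once. When a vertex $z$ is used in place of a bond, it stands for $(0,z)$. We ignore those $z$ with $m(z)=0$.

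We write $B_n=[-n,n]^d\cap\Z^d$, $\tau_x$ for the shifts, $\|\cdot\|_p$ for the norm of $L^p(\P)$, and $|\cdot|_2$ for the norm of $\ell^2(\Z^d)$. By \emph{mass transport} we mean the identity $\sum_x\E F(0,x)=\sum_x\E F(x,0)$ for shift-covariant $F\ge0$. We always take $0<\lambda\le1$. Constants may depend on the law of $\omega$, but not on $\lambda$, $\xi$ or $z$.

\subsection{Deleting a bond}

We regard $-\cL$ as the self-adjoint operator of the form $\sE(v)=\sum_b\omega_b|\nabla_bv|^2$, closed from finitely supported functions. The resolvent $G_\lambda=(\lambda-\cL)^{-1}$ has a symmetric nonnegative kernel with $\lambda\sum_yG_\lambda(x,y)\le1$. The resistance from $x$ to infinity is $R_x=\lim_{\lambda\downarrow0}G_\lambda(x,x)$. Its inverse is the infimum of $\sE(\varphi)$ over finitely supported $0\le\varphi\le1$ with $\varphi(x)=1$.

Let $\omega^b$ be the environment with $\omega_b$ replaced by $0$, let $\cF^b$ be its $\sigma$-algebra and $G^b_\lambda$ its resolvent. Put
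\[
h_b=G_\lambda^b\delta_b,\qquad r_b=\nabla_bh_b,\qquad w_b=\frac{\omega_b}{1+\omega_br_b},\qquad Z_b=\langle\delta_b,G_\lambda\delta_b\rangle .
\]
Note that $h_b$ and $r_b$ are independent of $\omega_b$. Deleting $b$ is a perturbation of rank one, so
\begin{equation}\label{eq:rank}
G_\lambda=G^b_\lambda-w_b\,h_b\otimes h_b,\quad\ \omega_bG_\lambda\delta_b=w_bh_b,\quad\ \frac1{Z_b}=\frac1{r_b}+\omega_b,\quad\ w_b=\omega_b-\omega_b^2Z_b .
\end{equation}
Since $h_b\in\ell^1$, the first identity also applies to bounded functions.

Suppose that $d\ge2$ and $\omega_z\ge1$ for $|z|=1$. A missing nearest-neighbor bond can be bypassed in three steps. Hence $4\sE$ dominates the unit nearest-neighbor form, both in $\omega$ and in every $\omega^b$. Nash's inequality \cite{CKS} bounds the heat kernels of all these networks by $p_t(x,y)\le Ct^{-d/2}$. Since $|G_\lambda\delta_x|_2^2=\int_0^\infty te^{-\lambda t}p_t(x,x)\,dt$, they all satisfy
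\begin{equation}\label{eq:nash}
\begin{aligned}
G_\lambda(x,x)&\le C\log(2/\lambda),&|G_\lambda\delta_x|_2^2&\le C\lambda^{-1}&&\text{if }d=2,\\
G_\lambda(x,x)&\le C,&|G_\lambda\delta_x|_2^2&\le C\lambda^{-1/2}&&\text{if }d\ge3.
\end{aligned}
\end{equation}

\subsection{Plane waves and currents}\label{s:currents}

For $\xi\in\R^d$ let $e_\xi(x)=e^{i\xi\cdot x}$ and $a_z=1-e_\xi(z)$. We define
\[
u=G_\lambda e_\xi,\qquad u^b=G_\lambda^be_\xi,\qquad j_b=\omega_b\nabla_bu,\qquad g=g(\lambda,\xi)=\E u(0),\qquad\Gamma=1+2g .
\]
Then $|u|\le1/\lambda$, $|\cL u|\le2$ and $u(x+y)=e_\xi(x)\,u(y)\circ\tau_x$. In particular $\E\nabla_zu=ga_z$. By \eqref{eq:rank},
\begin{equation}\label{eq:cav}
j_b=w_b\nabla_bu^b,\qquad u^b=u+j_bh_b,\qquad\nabla_bu^b=\nabla_bu+r_bj_b .
\end{equation}
For a function $v$ we put $\cE_x(v)=1+\sum_y\omega_{x,y}|v(x)-v(y)|^2$. The next lemma takes the place of upper moment conditions.

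\begin{lem}\label{lem:basic}
We have $\E(1/R)<\infty$ and
\begin{equation}\label{eq:id}
1=\lambda g+\frac12\sum_z\bar a_z\,\E j_z,\qquad g=\lambda\|u(0)\|_2^2+\frac12\sum_z\E\,\omega_z|\nabla_zu|^2 .
\end{equation}
There are $\cF^z$-measurable variables $W_z\ge1$, with $\sup_z\|W_z\|_p<\infty$ for all $p<\infty$, and numbers $q_z=q_z(\lambda,\xi)\ge0$ with $\sum_zq_z^2\le C\Gamma$, such that
\begin{gather}
|j_z|\le2\lambda^{-1}(\omega_z\wedge1)W_z,\label{eq:crude}\\
\E|\beta j_z|\le C\sqrt{m(z)}\,q_z\|\beta\|_4\quad\text{for every $\cF^z$-measurable $\beta$},\label{eq:j}\\
\sqrt{m(z)}\,\Bigl\|\frac{\nabla_zu}{(1+Z_z)W_z}\Bigr\|_2\le q_z.\label{eq:grad}
\end{gather}
\end{lem}

\begin{proof}
Choose $K\ge1$ with $\sum_z\P(\omega_z>K)\le\frac12$, and call $b$ \emph{strong} if $\omega_b>K$. Let $\cK(x)$ be the cluster of $x$ formed by strong bonds. Define
\[
D(x)=4+\sum_y\omega_{x,y}\wedge K,\qquad W(x)=\sum_{y\in\cK(x)}D(y).
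\]
The variable $D(0)$ has exponential moments. Comparison with a subcritical branching process shows that $|\cK(0)|$ has all moments. By Jensen's inequality and mass transport, $\E W(0)^p\le\E[|\cK(0)|^pD(0)^p]<\infty$. Also $1/R\le\sE(\one_{\cK(0)})\le W(0)$. Let $W_z$ be the value of $W(0)+W(z)+2K$ in the environment $\omega^z$. Then $W(0)\le W_z\le W(0)+W(z)+2K$.

Let $b=(x_0,y_0)$ be a strong bond with cluster $\cK$ and $j_b\ne0$. Multiply $u$ by a constant of modulus one so that $j_b>0$. Sum $-\operatorname{Re}\cL u$ over $A=\{x\in\cK:\operatorname{Re}u(x)\ge\operatorname{Re}u(x_0)\}$. The bonds from $A$ to $\cK\setminus A$ give nonnegative terms, one of which is $j_b$. Therefore
\begin{equation}\label{eq:strong}
|j_b|\le\sum_{x\in\cK}\Bigl(2+\sum_{y\notin\cK}\omega_{x,y}|u(x)-u(y)|\Bigr)\le\Bigl(W(x_0)\sum_{x\in\cK}\cE_x(u)\Bigr)^{1/2}.
\end{equation}
The first inequality gives \eqref{eq:crude} for strong bonds. For the other bonds it follows from $\omega_z\le K(\omega_z\wedge1)$.

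Thus $\sum_z\E|j_z|<\infty$. We take expectations in $1=\lambda u(0)+\sum_zj_z$, and in the same equation multiplied by $\overline{u(0)}$. Stationarity gives $\E j_{-z}=-e_\xi(-z)\E j_z$ and $\E[\overline{u(0)}j_{-z}]=-\E[\overline{u(z)}j_z]$. This proves \eqref{eq:id}. In particular $g\ge0$ and $\E\cE_0(u)\le\Gamma$.

Define $q_z^2=\E\bigl[|j_z|^2/((\omega_z\wedge1)W_z^2)\bigr]$, with $0/0=0$. The bonds that are not strong contribute at most $K\Gamma$ to $\sum q_z^2$. The cluster $\cK(0)$ contains at most $W(0)$ oriented strong bonds. By mass transport and \eqref{eq:strong}, the strong bonds therefore contribute at most
\[
\E\Bigl[\frac1{|\cK(0)|}\sum_{x\in\cK(0)}\cE_x(u)\Bigr]=\E\cE_0(u)\le\Gamma .
\]
Estimate \eqref{eq:j} follows from the Cauchy--Schwarz inequality and independence.

Finally, in the definition of $q_z$ we may replace $\omega_z$ by an independent copy $t$. By \eqref{eq:cav}, the modulus of the current becomes
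\[
\frac{t\,(1+\omega_zr_z)}{1+tr_z}|\nabla_zu|\ge\frac t{1+tZ_z}|\nabla_zu|\ge\frac{t\wedge1}{1+Z_z}|\nabla_zu| .
\]
Averaging over $t$ gives \eqref{eq:grad}.
\end{proof}

For $\xi=0$, \eqref{eq:id} gives $\lambda G_\lambda1=1$, so $X$ does not explode. By stationarity and the symmetry of $p_t$, the formula
\[
P^\xi_tF(\omega)=E^\omega\bigl[e^{i\xi\cdot X_t}F(\tau_{X_t}\omega)\bigr]
\]
defines a strongly continuous semigroup of self-adjoint contractions on $L^2(\P)$. Its resolvent maps $1$ to $u(0)$. If $\pi_\xi$ denotes the spectral measure of $1$ on $[0,\infty)$, then
\begin{equation}\label{eq:spec}
g(\lambda,\xi)=\int\frac{\pi_\xi(d\sigma)}{\lambda+\sigma},\qquad\|P_t^\xi1-c\|_2^2=\int|e^{-t\sigma}-c|^2\,\pi_\xi(d\sigma)\quad(c\in\R).
\end{equation}

\subsection{Resistances in transient networks}

In this subsection the network is transient, so that $\cC=\{x:R_x<\infty\}$. For $r\in(0,\infty]$ let $\bar w_z(r)=\E(\omega_z^{-1}+r)^{-1}$. Then $|\bar w_z'(r)|\le\bar w_z(r)/r$ and
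\[
\frac{m(z)}{1+r}\le\bar w_z(r)\le\Bigl(1+\frac1r\Bigr)m(z).
\]
Since $\E(1/R)<\infty$, this yields
\begin{equation}\label{eq:Jm}
C^{-1}m(z)\le J(z)\le Cm(z).
\end{equation}

For $\delta\in(0,1)$ choose a Lipschitz function $\chi$ with $\one_{[\delta,1/\delta]}\le\chi\le\one_{[\delta/2,2/\delta]}$. Put
\[
F_z=\frac{\chi\,\bar w_z}{m(z)},\qquad\bar F_z=\E F_z(R'+R''),\qquad\Xi_z(x)=F_z(R_x+R_{x+z}).
\]
For fixed $\delta$, the functions $F_z$ are uniformly bounded and uniformly Lipschitz. Dominated convergence gives
\begin{equation}\label{eq:Fbar}
\sup_z\bigl|\bar F_z-J(z)/m(z)\bigr|\to0\qquad\text{as }\delta\to0.
\end{equation}
By \eqref{eq:cav}, $\E(j_z\mid\cF^z)=\bar w_z(r_z)(\nabla_zu+r_zj_z)$. Multiplying by $\chi(r_z)$, we obtain
\begin{equation}\label{eq:split}
\E j_z=m(z)\,\E[F_z(r_z)\nabla_zu]+\E[\beta_zj_z].
\end{equation}
Here $\beta_z=1-\chi(r_z)+\chi(r_z)r_z\bar w_z(r_z)$ is $\cF^z$-measurable and satisfies
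\begin{equation}\label{eq:beta}
0\le\beta_z\le\one\{r_z\notin[\delta,1/\delta]\}+(1+2/\delta)\,m(z).
\end{equation}
We write $[\,\cdot\,]_n$ for the spatial average over $B_n$.

\begin{lem}\label{lem:trans}
As $|z|\to\infty$ and $\lambda\to0$, we have $1/r_z-1/(R_0+R_z)\to0$ in probability, and hence $\|F_z(r_z)-\Xi_z(0)\|_6\to0$. Moreover,
\[
\lim_{n\to\infty}\limsup_{|z|\to\infty}\bigl\|[\Xi_z]_n-\bar F_z\bigr\|_6=0 .
\]
\end{lem}

\begin{proof}
We first show that $G_\lambda(0,z)\to0$ in probability. For $\lambda<\mu$, the operator $G_\lambda-G_\mu$ is positive semidefinite. Hence, on $\{0,z\in\cC\}$,
\[
G_\lambda(0,z)\le G_\mu(0,z)+\frac12\sum_{x\in\{0,z\}}\bigl(R_x-G_\mu(x,x)\bigr).
\]
The sum is small in probability for small $\mu$, and $G_\mu(0,\cdot)$ is summable. Outside this event, $G_\lambda(0,z)=0$ unless $0$ and $z$ lie in the same finite cluster, and the probability of that tends to zero. The first claim now follows from $Z_z=G_\lambda(0,0)+G_\lambda(z,z)-2G_\lambda(0,z)$ and \eqref{eq:rank}, because $\omega_z\to0$ in probability.

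Next, approximate the $[0,\infty]$-valued variable $R_0$ in probability by a function of the bonds inside $B_\ell$. For large $\ell$, this changes $\Xi_z(x)$ and $\bar F_z$ arbitrarily little in $L^6$, uniformly in $z$. For $|z|$ large, the modified variables $\Xi_z(x)$, $x\in B_n$, have the modified $\bar F_z$ as their mean. Two of them are independent if $|x-x'|_\infty>2\ell$. Their average is thus bounded and has variance $O((\ell/n)^d)$.
\end{proof}

\subsection{Resistances in the plane}

In this subsection Assumption \ref{a:2} holds with $d=2$. Let $\|f\|_{\rm BMO}$ be the supremum of the mean oscillation of $f$ over lattice squares. The following lemma is proved in the appendix.

\begin{lem}\label{lem:bmo}
There is a universal constant $C$ such that $\|G^b_\lambda(x,\cdot)\|_{\rm BMO}\le C$.
\end{lem}

Let $M$ be the Hardy--Littlewood maximal operator over squares, and let $\varpi$ be a weight with $M\varpi\le A\varpi$. Then
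\begin{equation}\label{eq:FS}
\sum_x|f(x)|^4\varpi(x)\le C_A\|f\|_{\rm BMO}^2\sum_x|f(x)|^2\varpi(x).
\end{equation}
Indeed, $M$ is bounded on $L^2(\varpi)$, and for $f\in L^2(\varpi)$ the weighted Fefferman--Stein inequality bounds $f$ in $L^4(\varpi)$ by the sharp maximal function $M^\#f$. See \cite[Chapter 7]{Duo}, applied to piecewise constant extensions. It remains to use $M^\#f\le\min\{\|f\|_{\rm BMO},2Mf\}$.

\begin{lem}\label{lem:conc}
Let $Z=G_\lambda(0,0)$ or $Z=Z_z$. Then
\[
\|Z-\E Z\|_4\le C\sqrt{1+\E Z}\qquad\text{and}\qquad\|r_z-\E Z_z\|_4\le C\sqrt{1+\E Z_z}\,.
\]
In particular, $R\in L^4(\P)$ if the network is transient.
\end{lem}

\begin{proof}
Write $Z=\langle\phi,G_\lambda\phi\rangle$ with $\phi=\delta_0$ or $\phi=\delta_{(0,z)}$. Accordingly, put $f_b=h_b$ or $f_b=h_b-h_b(\cdot+z)$. Let $Z^b$ be the value of $Z$ in $\omega^b$. By \eqref{eq:rank},
\[
Z^b-Z=w_bf_b(0)^2,\qquad\sum_bw_b^2f_b(0)^2=\sum_b\omega_b^2|\nabla_bG_\lambda\phi|^2\le\Lambda Z .
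\]
Let $S=\sum_b(Z^b-Z)^2$. Enumerate the bonds as $b_1,b_2,\dots$, and let $\E_k$ be the conditional expectation given the first $k$ conductances. By independence, $(\E_k-\E_{k-1})Z=(\E_k-\E_{k-1})(Z-Z^{b_k})$. Stein's inequality \cite[Chapter IV]{St} states that $(D_k)\mapsto(\E_kD_k)$ is bounded on $L^4(\P;\ell^2)$, for any filtration. Together with Burkholder's inequality, it gives
\begin{equation}\label{eq:burk}
\|Z-\E Z\|_4^2\le C\|S\|_2 .
\end{equation}

We bound $S$ by duality. The operator $M$, acting on stationary fields, is bounded on $L^2(\P)$ by the maximal ergodic theorem. Let $A$ be twice its norm. For a stationary field $H\ge0$ with $\|H(0)\|_2=1$, use Rubio de Francia's majorant $\varpi=\sum_{k\ge0}A^{-k}M^kH$. It satisfies $H\le\varpi$, $M\varpi\le A\varpi$ and $\|\varpi(0)\|_2\le2$. By mass transport, Lemma \ref{lem:bmo} and \eqref{eq:FS},
\begin{align*}
\E[\varpi(0)S]&=\frac12\sum_{b\ni0}\E\Bigl[w_b^2\sum_xf_b(x)^4\varpi(x)\Bigr]\le\frac C2\sum_{b\ni0}\E\Bigl[w_b^2\sum_xf_b(x)^2\varpi(x)\Bigr]\\
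&=C\,\E\Bigl[\varpi(0)\sum_bw_b^2f_b(0)^2\Bigr]\le2C\Lambda\|Z\|_2 .
\end{align*}
Hence $\|S\|_2\le C(\E Z+\|Z-\E Z\|_4)$. Since $Z$ is bounded, \eqref{eq:burk} gives the first estimate. The second follows because $(r_z-Z_z)^2$ is one of the terms of $S$.

If $\E G_\lambda(0,0)\to\infty$, the first estimate forces $R=\infty$ almost surely. Otherwise it bounds $G_\lambda(0,0)$ in $L^4$, uniformly in $\lambda$.
\end{proof}

In a recurrent network, a long bond can typically carry little current compared with the energy spent around its ends. The next lemma makes this precise.

\begin{lem}\label{lem:local}
Let the network be recurrent and let $\delta\in(0,1)$. For all large $N$ there are events $A_z\in\cF^z$, $|z|>N$, with $\P(A_z)\ge1-\delta$ and the following property. Let $v$ be a bounded random function with values in a Hilbert space, such that $|\cL v|\le2$ and $\cE_x(v)=\cE_0(v)\circ\tau_x$. Then
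\[
\sum_{|z|>N}\E\bigl[|\omega_z\nabla_zv|^2;A_z\bigr]\le4\delta\,\E\cE_0(v).
\]
\end{lem}

\begin{proof}
Call a bond \emph{marked} if its length exceeds $N$ and its conductance exceeds $\delta$. Let $A_z$ be the event that, in $\omega^z$, no marked bond touches $B_{2\ell}$ and there is $0\le\varphi\le1$, supported in $B_\ell$, with $\varphi(0)=1$ and energy at most $\delta$. By recurrence, $\P(A_z)\ge1-\delta$ if first $\ell$ and then $N>4\ell$ are large.

The terms with $\omega_z\le\delta$ contribute at most $\delta\,\E\cE_0(v)$. On $A_z$ we test $\cL v$ with $\varphi$ and isolate the bond $(0,z)$. This gives
\[
|\omega_z\nabla_zv|^2\le2\delta\sum_{x\in B_\ell}\cE_x(v)+8|B_\ell|^2 .
\]
The events $A_z\cap\{\omega_z>\delta\}$ are disjoint. Let $I$ be the indicator of their union. Distinct points $x$ with $I\circ\tau_x=1$ have $\ell^\infty$-distance more than $2\ell$. Mass transport thus gives $\E[I\sum_{x\in B_\ell}\cE_x(v)]\le\E\cE_0(v)$. Finally, $8|B_\ell|^2\,\E I\le\delta$ for large $N$.
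\end{proof}

\section{Proof of Theorems \ref{t:char} to \ref{t:frac}}\label{s:proofs}

\subsection{The averaged resolvent}

The following lemma is the main step.

\begin{lem}\label{lem:main}
Under Assumption \ref{a:2},
\[
g(\lambda,\xi)\,\bigl(\lambda+\psi(\xi)\bigr)\to1\qquad\text{as }\lambda\to0\text{ and }\frac{|\xi|^2}{\lambda+\psi(\xi)}\to0 .
\]
\end{lem}

Note that $\psi=\frac12\sum_zJ(z)|a_z|^2$ is bounded, so $\xi\to0$ in this regime. Since $\Gamma\Psi=\Psi+2g\Psi$, every bounded quantity $\Psi>0$ has the property
\begin{equation}\label{eq:elem}
1-g\Psi=o\bigl(g\Psi+\sqrt{\Gamma\Psi}\bigr)\quad\Longrightarrow\quad g\Psi\to1 .
\end{equation}

\begin{proof}[Proof in the transient case]
We have $R\in L^4$ by \eqref{eq:nash} or Lemma \ref{lem:conc}. Nothing else from Assumption \ref{a:2} is used. As $Z_z\le R_0+R_z$, the products $(1+Z_z)W_z$ are bounded in $L^3$. By \eqref{eq:grad} and H\"older's inequality,
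\begin{equation}\label{eq:65}
g|a_z|\le\|\nabla_zu\|_{6/5}\le Cq_z/\sqrt{m(z)} .
\end{equation}
Since $\{m>0\}$ generates $\Z^d$, this implies $\|u(0)-u(x)\|_1\le C_x\sqrt\Gamma$ for each $x$.

Let $\eta>0$. By \eqref{eq:Fbar}, \eqref{eq:beta} and Lemma \ref{lem:trans}, we can choose $\delta$, then $n$, then $N$, such that the four quantities
\[
|\bar F_z-J(z)/m(z)|,\qquad\|\beta_z\|_4,\qquad\|F_z(r_z)-\Xi_z(0)\|_6,\qquad\|[\Xi_z]_n-\bar F_z\|_6
\]
are at most $\eta$ for $|z|>N$ and small $\lambda$. By stationarity,
\[
\E\bigl[\Xi_z(x)(u(x)-u(x+z))\bigr]=e_\xi(x)\,\E[\Xi_z(0)\nabla_zu].
\]
For $x\in B_n$, the increment $u(x)-u(x+z)$ differs from $\nabla_zu$ by at most $2C_x\sqrt\Gamma$ in $L^1$. Averaging over $x$ gives
\[
\bigl|\E[(\Xi_z(0)-[\Xi_z]_n)\nabla_zu]\bigr|\le C_\eta\bigl(|\xi|\,\|\nabla_zu\|_1+\sqrt\Gamma\bigr),
\]
where $C_\eta$ does not depend on $N$.

In \eqref{eq:split} we now replace $F_z(r_z)$ successively by $\Xi_z(0)$, $[\Xi_z]_n$, $\bar F_z$ and $J(z)/m(z)$. Using \eqref{eq:j} and \eqref{eq:65}, we find for $|z|>N$ and small $\lambda,\xi$ that
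\[
|\E j_z-J(z)ga_z|\le C\eta\sqrt{m(z)}\,q_z+C_\eta m(z)\sqrt\Gamma .
\]
For $|z|\le N$, the left-hand side is at most $C\sqrt{m(z)}\,q_z$, and $|a_z|\le N|\xi|$. We insert these bounds in \eqref{eq:id} and use \eqref{eq:Jm} and the Cauchy--Schwarz inequality:
\[
|1-g(\lambda+\psi)|\le C\sqrt{\Gamma\psi}\,\Bigl(\eta+C_\eta\Bigl(\sum_{|z|>N}m(z)\Bigr)^{1/2}\Bigr)+CN|\xi|\sqrt\Gamma .
\]
After enlarging $N$, the bracket is at most $2\eta$. The claim follows from \eqref{eq:elem}.
\end{proof}

\begin{proof}[Proof in the recurrent case]
Here $d=2$. Put $\rho_\lambda(z)=\E Z_z$, which increases to $\rho(z)$ as $\lambda\downarrow0$. Define
\[
\tilde w_z=\frac{\omega_z}{1+\omega_z\rho_\lambda(z)},\qquad J_\lambda(z)=\E\tilde w_z,\qquad\psi_\lambda=\frac12\sum_zJ_\lambda(z)|a_z|^2\ge\psi .
\]

\textbf{Step 1:} We claim that, as $|z|\to\infty$ and $\lambda\to0$,
\begin{equation}\label{eq:step1}
\rho_\lambda(z)\to\infty,\qquad r_z/\rho_\lambda(z)\to1\text{ in probability},\qquad\rho_\lambda(z)J_\lambda(z)\to0 .
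\end{equation}
For fixed $\mu\ge\lambda$ we have $\rho_\lambda(z)\ge\rho_\mu(z)\to2\E G_\mu(0,0)$, which is large for small $\mu$. This proves the first limit, and Lemma \ref{lem:conc} gives the second.

The resolvent equation at $0$ and stationarity yield Foster's identity
\[
\sum_z\E[\omega_zZ_z]=2\bigl(1-\lambda\E G_\lambda(0,0)\bigr)\le2 .
\]
Since $Z_z$ is monotone in $\lambda$, it follows that $\sup_\lambda\E[\omega_zZ_z]\to0$. On the event $\{r_z\ge\rho_\lambda/2\}\in\cF^z$ we have $\omega_zZ_z\ge\rho_\lambda\tilde w_z/2$. Hence eventually $\rho_\lambda J_\lambda\le4\E[\omega_zZ_z]$, which proves the third limit.

\textbf{Step 2:} We show that $g(\lambda+\psi_\lambda)\to1$. By \eqref{eq:cav},
\[
j_z=\tilde w_z\nabla_zu^z-\tilde w_z(r_z-\rho_\lambda)j_z,\qquad\E\nabla_zu^z=ga_z+\E[r_zj_z].
\]
As $\tilde w_z$ and $u^z$ are independent, we obtain the exact identity
\begin{equation}\label{eq:exact}
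(1-\rho_\lambda J_\lambda)\,\E j_z=J_\lambda\,ga_z+\E\bigl[(J_\lambda-\tilde w_z)(r_z-\rho_\lambda)j_z\bigr].
\end{equation}
Fix a small $\delta>0$. Take $N$ large and $\lambda$ small, so that $\rho_\lambda\ge1$ and $\rho_\lambda J_\lambda\le\delta$ for $|z|>N$, and let $A_z$ be as in Lemma \ref{lem:local}. We have $\Var\tilde w_z\le J_\lambda/\rho_\lambda$, and $\|r_z-\rho_\lambda\|_4^2\le C\rho_\lambda$ by Lemma \ref{lem:conc}. The variable $\tilde w_z$ is independent of $r_z$ and $A_z$. Treating $A_z$ and its complement separately, we bound the last term of \eqref{eq:exact} by
\[
C\sqrt{J_\lambda(z)}\,\bigl(\|j_z\one_{A_z}\|_2+\delta^{1/4}\|j_z\|_2\bigr).
\]
Now $\sum_z\|j_z\|_2^2\le\Lambda\Gamma$, and $\sum_{|z|>N}\|j_z\one_{A_z}\|_2^2\le4\delta\Gamma$ by Lemma \ref{lem:local}. For $|z|\le N$, both $|\E j_z|$ and $g|a_z|\le\|\nabla_zu\|_2$ are at most $C_N\sqrt\Gamma$. Thus \eqref{eq:id} gives
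\[
|1-g(\lambda+\psi_\lambda)|\le2\delta g\psi_\lambda+C\delta^{1/4}\sqrt{\Gamma\psi_\lambda}+C_N|\xi|\sqrt\Gamma ,
\]
and \eqref{eq:elem} applies.

\textbf{Step 3:} It remains to show that for every small $\delta>0$, all sufficiently small $\lambda$ and all $\xi$,
\begin{equation}\label{eq:mass}
(1-6\delta)\,\psi_\lambda(\xi)\le\psi(\xi)+C\delta\lambda+C_\delta|\xi|^2 .
\end{equation}
Let $0<\mu<\lambda$, and consider the $\ell^2$-valued function $v(x)=\lambda^{1/2}G_\mu^{1/2}G_\lambda\delta_x$. By the spectral theorem,
\[
|\cL v(x)|_2^2\le\sup_{\sigma\ge0}\frac{\lambda\sigma^2}{(\mu+\sigma)(\lambda+\sigma)^2}\le1 .
\]
By stationarity and \eqref{eq:nash},
\[
\E\cE_0(v)=1+2\lambda\,\E\langle\delta_0,-\cL G_\mu G_\lambda^2\delta_0\rangle\le1+2\lambda\,\E|G_\lambda\delta_0|_2^2\le C .
\]
So Lemma \ref{lem:local} applies to $v$. As quadratic forms, $G_\mu-G_\lambda\le\lambda G_\lambda^2+\lambda^2G_\mu G_\lambda^2$. Displaying the dependence on $\lambda$, we deduce from \eqref{eq:rank} and \eqref{eq:nash} that
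\[
w_z(\lambda)-w_z(\mu)=\omega_z^2\bigl(Z_z(\mu)-Z_z(\lambda)\bigr)\le Cw_z(\lambda)^2+\lambda|\omega_z\nabla_zv|_2^2 .
\]

Let $A_z'$ be the part of $A_z$ on which $r_z(\lambda)/\rho_\lambda$ and $r_z(\mu)/\rho_\mu$ lie in $[1-\delta,1+\delta]$. By \eqref{eq:step1}, for large $N$ and small $\lambda$ we have $\P(A_z')\ge1-3\delta$, and $Cw_z(\lambda)\le C/r_z(\lambda)\le\delta$ on $A_z'$. This event is independent of $\omega_z$. Integrating over it gives
\[
(1-6\delta)J_\lambda(z)\le J_\mu(z)+\lambda\,\E\bigl[|\omega_z\nabla_zv|_2^2;A_z\bigr]\qquad(|z|>N).
\]
We multiply by $|a_z|^2/2\le2$, sum, apply Lemma \ref{lem:local}, and let $\mu\to0$. The terms with $|z|\le N$ contribute at most $C_N|\xi|^2$. This proves \eqref{eq:mass}.
\end{proof}

\subsection{Proof of Theorems \ref{t:char}, \ref{t:class} and \ref{t:as}}

\begin{proof}[Proof of Theorem \ref{t:char}]
Put $\psi_n=\psi(\xi_n)$ and $\lambda_n=t_n^{-1}+\psi_n$. Since $\xi_n\to0$, also $\lambda_n\to0$. Passing to a subsequence, assume $\psi_n/\lambda_n\to c\in[0,1]$. By Lemma \ref{lem:main} and \eqref{eq:spec},
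\[
\int\frac{\pi_{\xi_n}(d\sigma)}{a+\sigma/\lambda_n}\to\frac1{a+c}\qquad\text{for every }a>0 .
\]
Hence $\sigma/\lambda_n\to c$ in $\pi_{\xi_n}$-probability. If $c<1$, then $t_n\lambda_n$ is bounded. If $c=1$, then $\sigma/\psi_n\to1$. In both cases $e^{-t_n\sigma}-e^{-t_n\psi_n}\to0$ in $\pi_{\xi_n}$-probability, and \eqref{eq:spec} gives the result.
\end{proof}

By the Markov property, the joint quenched characteristic function of the increments of $X$ over consecutive intervals of lengths $s_1,\dots,s_k$ is
\begin{equation}\label{eq:product}
P^{\xi_1}_{s_1}\cdots P^{\xi_k}_{s_k}1,\qquad\text{and}\qquad\Bigl\|P^{\xi_1}_{s_1}\cdots P^{\xi_k}_{s_k}1-\prod_ic_i\Bigr\|_2\le\sum_i\|P^{\xi_i}_{s_i}1-c_i\|_2
\end{equation}
for all constants $|c_i|\le1$.

\begin{proof}[Proof of Theorem \ref{t:class}]
Part 1 follows from Lemma \ref{lem:main} by the corrector method, see Appendix \ref{app:clt}.

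For Part 2, assume (a) or (b). Choose $\zeta$ with $\sum_zJ(z)(\zeta\cdot z)^2=\infty$, so small that the limiting characteristic function does not vanish at $\zeta$. By Fatou's lemma, $L_n^2\psi(\zeta/L_n)\to\infty$. Theorem \ref{t:char} therefore applies to $\xi_n=\zeta/L_n$, and in both cases $t_n\psi(\zeta/L_n)$ is bounded. It follows that $t_n/L_n^2\to0$.

Now Theorem \ref{t:char} applies to $\xi_n=\zeta/L_n$ for every $\zeta\in\R^d$, and to every fixed multiple of $t_n$. By L\'evy's continuity theorem, (a) and (b) are equivalent. By \eqref{eq:product}, they imply (c) with the stated limit. Clearly (c) implies (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:as}]
\textbf{Step 1:} The Efron--Stein inequality, \eqref{eq:cav}, mass transport and \eqref{eq:nash} give
\[
\Var u(0)\le\sum_b\E\bigl[|j_b|^2h_b(0)^2\bigr]=\frac12\sum_z\E\bigl[|j_z|^2|h_z|_2^2\bigr]\le C\lambda^{-1/2}\sum_z\E|j_z|^2 .
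\]
By the definition of $q_z$, the events $\{W_z\le\lambda^{-1/8}\}$ contribute at most $C\lambda^{-1/4}\Gamma\le C\lambda^{-5/4}$ to the last sum. By \eqref{eq:crude} and the moment bounds on $W_z$, their complements contribute at most $C$. Hence $\Var(\lambda u(0))\le C\lambda^{1/4}$.

This is the variance of $\lambda/(\lambda+\sigma)$ under $\pi_\xi$. For $t=1/\lambda$, the function $e^{-t\sigma}$ is a Lipschitz function of $\lambda/(\lambda+\sigma)$, with a universal constant. Therefore
\begin{equation}\label{eq:var}
\sup_\xi\Var(P_t^\xi1)\le Ct^{-1/4}.
\end{equation}

\textbf{Step 2:} Fix a compact cube $Q\subset(0,\infty)^k$. For $(s_i)\in Q$, let $H_t$ be $P^{\xi_1}_{ts_1}\cdots P^{\xi_k}_{ts_k}1$ minus its expectation. It is continuous on $Q$ for almost every $\omega$. By \eqref{eq:product} and \eqref{eq:var}, $\|H_t\|_2\le Ct^{-1/8}$. By the spectral theorem, each derivative of $H_t$ in $(s_i)$ is bounded in $L^2(\P)$, uniformly in $t$ and in the frequencies. The Gagliardo--Nirenberg inequality
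\[
\sup_Q|H|\le C\|H\|_{L^2(Q)}^{1/2}\|H\|_{W^{k,2}(Q)}^{1/2}
\]
then gives $\E\sup_Q|H_t|\le Ct^{-1/16}$.

Take $t_n=n^{32}$ and $\xi_i=\zeta_i/L(t_n)$. These bounds are summable in $n$. By Fubini's theorem, almost surely $\sup_Q|H_{t_n}|\to0$ for all $k$, all $Q$ and Lebesgue-almost all $(\zeta_i)$.

For $t\in[t_n,t_{n+1})$ we have $t/t_n\to1$. Theorem \ref{t:class} and convergence of types give $L(t)/L(t_n)\to1$. Hence the annealed finite-dimensional distributions of $X_{t\,\cdot}/L(t_n)$ converge to the desired limit. By the above, almost surely the quenched characteristic functions converge almost everywhere to those of this limit. That implies weak convergence.
\end{proof}

\subsection{Proof of Theorem \ref{t:frac}}

Without Assumption \ref{a:2}, estimate \eqref{eq:65} is not available. For a fractional limit, however, only bonds of macroscopic length matter, and for these the bound $|\lambda u|\le1$ is enough. Put $U=\lambda u$ and $\gamma(\lambda,\xi)=\E[U(0)\mid0\in\cC]$.

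\paragraph{Proof of Part 1.}

\textbf{Step 1:} For fixed $\delta$, as $|z|\to\infty$, $\lambda\to0$ and $\xi\to0$,
\begin{equation}\label{eq:F1}
\E[F_z(r_z)\nabla_zU]=\bar F_z\gamma a_z+o(1).
\end{equation}
Indeed, \eqref{eq:id} gives $\E\,\omega_b|\nabla_bU|^2\le2\lambda$ for every bond. Since $\cC$ is connected, $(U(x)-U(x'))\one\{x,x'\in\cC\}\to0$ in probability for fixed $x,x'$. As $\Xi_z$ vanishes outside $\cC$, we obtain for fixed $n$
\[
[\one_\cC]_n[\Xi_zU]_n-[\Xi_z]_n[\one_\cC U]_n\to0\qquad\text{in probability.}
\]
All factors are bounded. For large $n$, the average $[\one_\cC]_n$ is close to $\theta$ by the ergodic theorem, and $[\Xi_z]_n$ is close to $\bar F_z$ by Lemma \ref{lem:trans}. Taking expectations, we get $\E[\Xi_z(0)U(0)]=\bar F_z\gamma+o(1)$. Moreover, $\E[\Xi_z(0)U(z)]=e_\xi(z)\E[\Xi_{-z}(0)U(0)]$. Lemma \ref{lem:trans} now gives \eqref{eq:F1}.

\textbf{Step 2:} Suppose that
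\begin{equation}\label{eq:tail}
\sum_{|z|>1/\eps}m(z)\le C/T_\eps\qquad\text{for all small }\eps .
\end{equation}
Fix $a>0$ and $\zeta\in\R^d$, and let $\lambda=a/T_\eps$, $\xi=\eps\zeta$. We claim that
\begin{equation}\label{eq:F2}
\gamma=\frac\lambda{\lambda+\psi(\xi)/\theta}+o(1)\qquad\text{as }\eps\to0 .
\end{equation}
Summing \eqref{eq:tail} over dyadic annuli and using regular variation, we find for $0<\kappa<1$
\begin{equation}\label{eq:small}
\limsup_{\eps\to0}\,T_\eps\sum_{|z|\le\kappa/\eps}m(z)|\eps z|^2\le C\kappa^{2-2s}.
\end{equation}
By \eqref{eq:j} and \eqref{eq:Jm}, these $z$ contribute $O(\kappa^{1-s})$ to $\sum\bar a_z\E j_z$ and to $\psi/\lambda$. The remaining $z$ satisfy $\sum m(z)\le C_\kappa\lambda$. For them we use \eqref{eq:split}, whose first term is evaluated by \eqref{eq:F1} and \eqref{eq:Fbar}.

For the second term, let $D_z$ be the event that, in $\omega^z$, the cluster of $0$ lies in $B_n$ or the cluster of $z$ lies in $z+B_n$. By \eqref{eq:crude},
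\[
\E[\beta_z|j_z|;D_z^c]\le C\lambda^{-1}m(z)\,\|\beta_z\one_{D_z^c}\|_2 .
\]
Since $R_x=\infty$ only on finite clusters, \eqref{eq:beta} and Lemma \ref{lem:trans} show that this norm is eventually as small as we wish, if $\delta$ is small and $n$ is large.

On $D_z$, summing $\cL u$ over the finite cluster gives $|j_z|\le2|B_n|\one\{\omega_z>0\}$ for large $|z|$. If $\sum_z\P(\omega_z>0)<\infty$, these terms have total expectation $o(1)$ over $|z|>\kappa/\eps$. Otherwise $\P(D_z)=0$ by the Borel--Cantelli lemma.

We let $\eps\to0$, then $\delta\to0$ and $n\to\infty$, and finally $\kappa\to0$. Then \eqref{eq:id} yields $1-\lambda g=\gamma\psi/\lambda+o(1)$. On a finite cluster, $U(0)$ is an average of values of $e_\xi$ and tends to $1$. Hence $1-\lambda g=\theta(1-\gamma)+o(1)$, which proves \eqref{eq:F2}.

\textbf{Step 3:} Assume \eqref{eq:crit}. Then \eqref{eq:tail} holds by \eqref{eq:Jm}, and \eqref{eq:small} gives
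\begin{equation}\label{eq:symbol}
T_\eps\psi(\eps\zeta)/\theta\to|\zeta|^{2s}\qquad\text{for all }\zeta\in\R^d.
\end{equation}
The function $\gamma/\lambda$ is the Stieltjes transform of the spectral measure of $\theta^{-1/2}\one\{0\in\cC\}$. By \eqref{eq:F2}, $T_\eps\sigma\to|\zeta|^{2s}$ in probability under this measure. Thus, for $\lambda=1/T_\eps$,
\[
\Delta_\eps(\zeta):=\E\bigl[|U(0)-(1+|\zeta|^{2s})^{-1}|^2;\,0\in\cC\bigr]\to0 .
\]
By density, it suffices to verify homogenization for $\hat f\in C_c^\infty(\R^d)$. For such $f$ we may replace $\cR_\eps$ by restriction to $\eps\Z^d$. By stationarity and Parseval's identity, the expected squared error is then $(2\pi)^{-d}\int|\hat f|^2\Delta_\eps\,d\zeta$, which tends to zero.

\textbf{Step 4:} Conversely, assume homogenization and let $\lambda=1/T_\eps$. Consider the probability measures
\[
\sum_z\E[\lambda G_\lambda(0,z)\mid0\in\cC]\,\delta_{\eps z}.
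\]
Take $f\in C_c(\R^d)$ and test the solution on $\eps\cC$ with a second such function. This shows that the measures converge to the kernel of $(1+(-\Delta)^s)^{-1}$ against convolutions of functions in $C_c(\R^d)$. The limit is a probability measure, so they converge weakly. Therefore
\begin{equation}\label{eq:gamma}
\gamma(1/T_\eps,\eps\zeta)\to(1+|\zeta|^{2s})^{-1}\qquad\text{locally uniformly in }\zeta .
\end{equation}

Fix $\delta$ with $\inf_z\bar F_z>0$, and let $\xi=\eps\zeta$ with $|\zeta|\le1$. Since $Z_z\le r_z$, estimate \eqref{eq:grad} gives $\sqrt{m(z)}\,\E[F_z(r_z)|\nabla_zU|]\le C\lambda q_z$. If $|a_z|\ge1$, this expectation is bounded below, by \eqref{eq:F1} and \eqref{eq:gamma}. Hence
\[
\sum_{z:\,|a_z|\ge1}m(z)\le C\lambda^2\Gamma\le C/T_\eps .
\]
When $|\eps z|$ exceeds a dimensional constant, $|a_z|\ge1$ holds for a fixed fraction of the $\zeta$ in the unit ball. Integration in $\zeta$ and regular variation give \eqref{eq:tail}. Now \eqref{eq:F2} and \eqref{eq:gamma} imply \eqref{eq:symbol}. Convergence of infinitely divisible laws implies convergence of their L\'evy measures away from the origin \cite[Chapter 15]{Kal}. This is \eqref{eq:crit}. \qed

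\paragraph{Proof of Part 2.}

By \eqref{eq:nash} we may assume $d=2$. Here $\theta=1$, and the proof of \eqref{eq:gamma} did not use transience. By \eqref{eq:id} and \eqref{eq:j},
\[
(1-\lambda g)^2\le C\lambda^{-1}\sum_zm(z)|a_z|^2 .
\]
Taking $\lambda=1/T_{|\xi|}$, we get $\sum_zm(z)|a_z|^2\ge c/T_{|\xi|}$ for small $\xi$.

The truncated network $\omega\wedge1$ has the same $m$ and satisfies Assumption \ref{a:2}. Suppose that it is recurrent, and let all symbols now refer to it. By \eqref{eq:nash}, $J_\lambda\ge cm/\log(2/\lambda)$. Then \eqref{eq:mass} with $\lambda=|\xi|^2$ gives $\psi(\xi)\ge|\xi|^{1+s}$ for small $\xi$. By Lemma \ref{lem:main}, $g(\lambda,\xi)\le2|\xi|^{-1-s}$ for all small $\lambda$ and $\xi$.

On the rest of $[-\pi,\pi]^2$, the function $g$ is bounded, because $g^2|a_z|^2\le\|\nabla_zu\|_2^2\le2g$ for $|z|=1$. Hence
\[
\E G_\lambda(0,0)=(2\pi)^{-2}\int_{[-\pi,\pi]^2}g(\lambda,\xi)\,d\xi
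\]
stays bounded as $\lambda\to0$, a contradiction. So $\omega\wedge1$ is transient, and by monotonicity so is $\omega$. \qed

\appendix
\section{Proofs of auxiliary results}

\subsection{Proof of Lemma \ref{lem:bmo}}

Let $v=G^b_\lambda(x,\cdot)$, and let $\sE$ be the form of $\omega^b$. For $a\ge0$ and $t>0$ put $v_{a,t}=(v-a)_+\wedge t$. Then
\[
\sE(v_{a,t})\le\sE(v,v_{a,t})=v_{a,t}(x)-\lambda\langle v,v_{a,t}\rangle\le t .
\]
So the nearest-neighbor energy of $v_{a,t}$ is at most $4t$.

Let $Q$ be a square and $c$ a median of $v$ on $Q$. If $\varphi$ vanishes on half of $Q$, the planar Sobolev--Poincar\'e inequality bounds $(|Q|^{-1}\sum_Q\varphi^4)^{1/2}$ by a universal multiple of the nearest-neighbor energy of $\varphi$. We apply this to $v_{c,t}$ and, if $t\le c$, to $t-v_{c-t,t}$. It follows that $|v-c|\ge t$ on a fraction at most $Ct^{-2}$ of $Q$. Integration in $t$ gives $|Q|^{-1}\sum_Q|v-c|\le C$. \qed

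\subsection{Proof of Theorem \ref{t:class}, Part 1}\label{app:clt}

We follow \cite{KV,DFGW}. The coordinate function may have infinite energy, so we first construct a substitute. A \emph{cocycle} is a random function $\Phi$ on $\Z^d$ with $\Phi(x+y)-\Phi(x)=\Phi(y)\circ\tau_x$. Its energy is $\sum_z\E\,\omega_z|\Phi(z)|^2$. Since the nearest-neighbor conductances are at least one, the cocycles of finite energy form a Hilbert space, on which each map $\Phi\mapsto\Phi(x)\in L^2(\P)$ is continuous.

By assumption $\psi(\xi)\le C|\xi|^2$. Take $\lambda=A|\xi|^2$ with $A$ large and fixed. Lemma \ref{lem:main} gives $g\ge c|\xi|^{-2}$ for small $\xi$. By \eqref{eq:id}, the functions
\[
x\mapsto\frac{u(x)-u(0)}{ig|\xi|}
\]
have bounded energy. Their means are $(e_\xi(x)-1)/(i|\xi|)$. Let $\xi\to0$ along each positive coordinate axis, pass to weak limits in $L^2(\P)$ and take real parts. We obtain an $\R^d$-valued cocycle of finite energy with $\E\Phi(x)=x$.

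Let $\Phi$ minimize the energy among such cocycles. We may vary it by $F\circ\tau_x-F$, where $F$ is bounded and vanishes when $\sum_z\omega_z$ exceeds some constant. This gives $\cL\Phi=0$. Thus $\Phi(X_t)$ is a square integrable martingale.

The environment seen from the walk is stationary, and it is ergodic because $p_t>0$. By the martingale central limit theorem, for almost every $\omega$ the process $\Phi(X_{t\,\cdot})/\sqrt t$ converges to a Brownian motion with covariance $\sum_z\E[\omega_z\Phi(z)\otimes\Phi(z)]$. By Jensen's inequality, the terms with $|z|=1$ alone give at least twice the identity.

It remains to compare $\Phi(X_t)$ with $X_t$. By Theorem \ref{t:char}, $X_{t_n}/L_n\to0$ in annealed probability whenever $t_n\to\infty$ and $L_n/\sqrt{t_n}\to\infty$. Hence $X_t/\sqrt t$ is tight as $t\to\infty$. The mean ergodic theorem along the coordinate axes gives $\|\Phi(x)-x\|_2=o(|x|)$. For $\eta,K>0$, the annealed probability that $|X_t|\le K\sqrt t$ and $|\Phi(X_t)-X_t|>\eta\sqrt t$ is therefore at most
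\[
Ct^{-d/2}\sum_{|x|\le K\sqrt t}\P\bigl(|\Phi(x)-x|>\eta\sqrt t\bigr)\to0 .
\]
So $(\Phi(X_t)-X_t)/\sqrt t\to0$ in annealed probability, and the claim follows. \qed

\end{document}
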